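\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the minimal decay rate for stationary Navier--Stokes flows in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Uhlmann and Wang proved that a nontrivial stationary Navier--Stokes flow in an exterior domain of $\R^n$, bounded together with its gradient, cannot decay faster than $\exp(-Ct^2\log t)$. We give a short, self-contained proof which needs no bound on the gradient. Because the nonlinearity is quadratic, a suitable list $U$ of derivatives of the velocity satisfies $|\Delta U|\le K|U|$. One elementary Carleman estimate, with a power of $|x|$ as weight, then suffices.
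\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge2$, and let $\Omega\subset\R^n$ be an exterior domain, normalized so that it is a connected open set containing $\{|x|>1\}$. A steady incompressible flow in $\Omega$ has a velocity $u$ and a pressure $p$ satisfying
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\quad\text{in }\Omega.
\end{equation}
No boundary condition is imposed. The problem is to determine how small a bounded, nonzero $u$ can be far from the obstacle, as measured by
\[
M(t)=\inf_{|x|=t}\int_{B_1(x)}|u(y)|^2\,dy.
\]
Here $B_r(x)$ is the open ball with center $x$ and radius $r$.

The early results were qualitative. For $n=3$, Finn \cite{finn} showed that a flow which vanishes on the boundary and is $o(|x|^{-1})$ must be zero. Dyer and Edmunds \cite{de} needed no boundary condition, but assumed $C^2$ bounds and doubly exponential decay. Lin, Uhlmann and Wang \cite{luw} then proved that $M(t)\ge\exp(-Ct^2\log t)$, provided $u$ is bounded and, for $n\ge3$, $\nabla u$ is bounded too. Kow and Lin \cite{kl} lowered the exponent $2$ to $\frac32+$, again with Carleman estimates. In the plane, Men, Wang and Zhao \cite{mwz} obtained the rate $\exp(-Ct\log^2t)$ by complex-variable methods. Our aim is a simple proof of the following statement, which contains \cite[Theorem~1.1]{luw}.

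\begin{theorem}\label{thm}
Let $n\ge2$, and let $u\in(H^1_{loc}(\Omega))^n$ and $p\in H^1_{loc}(\Omega)$ solve \eqref{NS}, with $u\not\equiv0$ and
\[
\|u\|_{L^\infty(\Omega)}\le\lambda.
\]
Then $M(10)>0$, and there are constants $C=C(n,\lambda)$ and $\tilde t=\tilde t(n,\lambda,M(10))$ such that
\[
M(t)\ge\exp(-Ct^2\log t)\quad\text{for all }t\ge\tilde t.
\]
\end{theorem}

\begin{remark}
For bounded solutions of $\Delta u+Vu=0$ with bounded $V$, Bourgain and Kenig \cite{bk} found the rate $\exp(-Ct^{4/3}\log t)$. With a bounded gradient term in the equation, the exponent becomes $2$; see \cite{davey,lw}. Our reduction removes the gradient terms, so a small change of weight gives the Bourgain--Kenig rate for \eqref{NS} as well (Remark~\ref{rem43}).
\end{remark}

The proof in \cite{luw} treats the velocity--vorticity system, whose equations contain first-order terms. These are handled with a matched pair of Carleman estimates with logarithmically corrected weights, together with a distance-weighted interior estimate. We differentiate the equation until no first-order terms remain (Lemma~\ref{reduce}). To our knowledge, this step is new in the present problem. After it, we need only a Carleman estimate with no gradient term, whose proof takes a few lines. The final cutoff argument, centered at the distant point, is that of \cite{bk} and \cite{luw}. The only results we quote are the Sobolev embedding theorem and Moser's product inequality \eqref{moser}.

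Section~\ref{sec2} contains the reduction and the Carleman estimate, and Section~\ref{sec3} a standard bound for the derivatives of $u$. They are combined in Section~\ref{sec4}. Throughout, $\|\cdot\|$ is the norm of $L^2(\R^n)$, and all functions are real.

\section{Reduced system and a Carleman estimate}\label{sec2}

Since $\dv u=0$, we have $u\cdot\nabla u=\dv(u\otimes u)$. The operator $\Delta-\nabla\dv$ annihilates gradients and acts as $\Delta$ on divergence-free fields. Applying it to \eqref{NS} gives, in the sense of distributions,
\begin{equation}\label{bi}
\Delta^2u=P(u\otimes u),\qquad P=(\Delta-\nabla\dv)\dv.
\end{equation}
All that matters about $P$ is that it has constant coefficients and order three. We will see in Section~\ref{sec3} that \eqref{bi} forces $u$ to be smooth. Define the vector-valued functions
\[
W=(\partial^\alpha u)_{|\alpha|\le2},\qquad U=(W,\Delta W),
\]
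and note that $|u|\le|U|$.

\begin{lemma}\label{reduce}
If $u$ is a smooth solution of \eqref{bi}, then at every point
\[
|\Delta U|\le\Big(1+C_n\max_{|\beta|\le5}|\partial^\beta u|\Big)|U|.
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{bi} at most twice. By the Leibniz rule, each component of $\Delta^2W$ is a fixed linear combination of products $\partial^\beta u_j\,\partial^\gamma u_k$ with $|\beta|+|\gamma|\le5$. In each product, one of the two factors has order at most $2$, and so is a component of $W$. Hence $|\Delta^2W|\le C_n\max_{|\beta|\le5}|\partial^\beta u|\,|W|$. Since $\Delta U=(\Delta W,\Delta^2W)$, the lemma follows.
\end{proof}

Carleman estimates with power weights are classical; see \cite{abg} and \cite[Appendix to Section XIII.13]{rs}. The version we need comes directly from the Rellich--Pohozaev multiplier.

\begin{lemma}\label{carleman}
For all $\tau,R>0$ and all scalar or vector-valued $v\in C_0^\infty(B_R(0)\setminus\{0\})$,
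\[
2\tau\,\big\||x|^{-\tau}v\big\|\le R^2\,\big\||x|^{-\tau}\Delta v\big\|.
\]
\end{lemma}

\begin{proof}
It is enough to treat scalar $v\ne0$. Put $r=|x|$, $w=r^{-\tau}v$ and $Aw=x\cdot\nabla w+\frac{n-2}{2}w$. Then
\begin{equation}\label{conj}
r^{-\tau}\Delta v=\Delta w+\tau^2r^{-2}w+2\tau r^{-2}Aw.
\end{equation}
Integration by parts gives $\int\Delta w\,(x\cdot\nabla w)=\frac{n-2}{2}\int|\nabla w|^2$, and therefore the first of the identities
\begin{equation}\label{parts}
\int\Delta w\,Aw=0,\qquad \int f\,w\,Aw=-\int\Big(f+\frac12\,x\cdot\nabla f\Big)w^2.
\end{equation}
The second holds for every $f$ smooth away from $0$, because $2wAw=x\cdot\nabla(w^2)+(n-2)w^2$. Taking $f=r^{-2}$, we see that the first two terms on the right of \eqref{conj} are both orthogonal to $Aw$. Thus
\[
\|r^{-\tau}\Delta v\|\,\|Aw\|\ge\int r^{-\tau}\Delta v\,Aw=2\tau\int r^{-2}(Aw)^2\ge\frac{2\tau}{R^2}\|Aw\|^2.
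\]
Taking $f=1$ gives $\|w\|^2=-\int w\,Aw$, so $\|Aw\|\ge\|w\|$. The lemma follows.
\end{proof}

\section{Interior estimates}\label{sec3}

We recall Moser's inequality \cite[Chapter~13, Section~3]{taylor}: for integers $k\ge0$ and $f,g\in H^k(\R^n)\cap L^\infty(\R^n)$,
\begin{equation}\label{moser}
\|fg\|_{H^k}\le C_{n,k}\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}\big).
\end{equation}

\begin{lemma}\label{interior}
Let $u$ be as in Theorem~\ref{thm}. Then $u$ is smooth, and whenever $B_r(x)\subset\Omega$,
\[
|\partial^\alpha u(x)|\le C(n,\lambda,r,\alpha)\,\|u\|_{L^2(B_r(x))}.
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$, and write $B_r=B_r(0)$. By the Sobolev embedding theorem, it suffices to show that
\begin{equation}\label{Hk}
\|\zeta u\|_{H^k}\le C(n,\lambda,r,k,\zeta)\,\|u\|_{L^2(B_r)}\quad\text{for all }k\ge0,\ \zeta\in C_0^\infty(B_r).
\end{equation}
This is clear for $k=0$. Assume it for some $k$ and all cutoffs. Given $\zeta$, choose $\eta\in C_0^\infty(B_r)$ with $0\le\eta\le1$ and $\eta=1$ near the support of $\zeta$. Then $v=\eta u$ lies in $H^k$ and $|v|\le\lambda$. By \eqref{bi},
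\[
(1+\Delta^2)(\zeta u)=\zeta P(v\otimes v)+[\Delta^2,\zeta]v+\zeta v.
\]
The operators on the right have order at most three and coefficients in $C_0^\infty$, so they map $H^k$ to $H^{k-3}$. By Plancherel's theorem, $(1+\Delta^2)^{-1}$ maps $H^{k-3}$ to $H^{k+1}$. Using \eqref{moser}, we get
\[
\|\zeta u\|_{H^{k+1}}\le C\big(\|v\otimes v\|_{H^k}+\|v\|_{H^k}\big)\le C(1+\lambda)\|\eta u\|_{H^k}.
\]
This proves \eqref{Hk} for $k+1$.
\end{proof}

Apply Lemma~\ref{interior} with $r=1/2$ and $|\alpha|\le5$, and then Lemma~\ref{reduce}. We obtain constants $K\ge1$ and $C$, depending only on $n$ and $\lambda$, such that for $|x|\ge2$,
\begin{gather}
|\Delta U(x)|\le K|U(x)|,\label{schr}\\
|U(x)|+|\nabla U(x)|\le C\min\big\{1,\|u\|_{L^2(B_{1/2}(x))}\big\}.\label{bound}
\end{gather}
Since $u$ is smooth, \eqref{schr} also holds on each compact subset of $\Omega$, with a constant depending on that subset.

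\section{Proof of Theorem \ref{thm}}\label{sec4}

Suppose that \eqref{schr} holds, with some $K\ge1$, on a ball $B_R(x_0)\subset\Omega$. Let $\rho=|x-x_0|$ and $\chi\in C_0^\infty(B_R(x_0)\setminus\{x_0\})$. Then
\[
\Delta(\chi U)=\chi\Delta U+E,\qquad E=2\nabla\chi\cdot\nabla U+(\Delta\chi)U.
\]
If $\tau\ge KR^2$, Lemma~\ref{carleman} gives $2K\|\rho^{-\tau}\chi U\|\le K\|\rho^{-\tau}\chi U\|+\|\rho^{-\tau}E\|$. Hence
\begin{equation}\label{key}
\|\rho^{-\tau}\chi U\|\le\|\rho^{-\tau}E\|\quad\text{for all }\tau\ge KR^2.
\end{equation}
Both assertions of the theorem follow from this inequality.

\medskip
\noindent\emph{Positivity of $M(10)$.} This is the usual unique continuation argument. Let $G$ be the open set of points of $\Omega$ near which $u$ vanishes identically. Suppose that $x_0\in G$ and $\overline{B_{2r}(x_0)}\subset\Omega$. Take $R=2r$, and choose $\chi$ equal to $1$ on a neighborhood of $\overline{B_r(x_0)}\setminus G$. In $B_r(x_0)$ we then have $E=0$ and $\chi U=U$, so \eqref{key} gives
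\[
\|(r/\rho)^\tau U\|_{L^2(B_r(x_0))}\le\|E\|.
\]
Letting $\tau\to\infty$ shows that $B_r(x_0)\subset G$. It follows that $G$ is also closed in $\Omega$. As $\Omega$ is connected and $u\not\equiv0$, the set $G$ is empty. The continuous function $y\mapsto\int_{B_1(y)}|u|^2$ is therefore positive on the compact sphere $|y|=10$, and $M(10)>0$.

\medskip
\noindent\emph{The lower bound.} Let $|x_0|=t\ge12$ and $R=t-2$. Then \eqref{schr} and \eqref{bound} hold on $B_R(x_0)$, with constants depending only on $n$ and $\lambda$. Take $\tau=Kt^2$. Choose $\chi$ supported in $\{\frac14<\rho<t-2\}$ and equal to $1$ on $\{\frac12\le\rho\le t-3\}$, with $|\nabla\chi|+|\Delta\chi|\le C_n$.

The error $E$ is supported in two shells. By \eqref{bound}, we have $|E|\le C\|u\|_{L^2(B_1(x_0))}$ on $\{\frac14\le\rho\le\frac12\}$, and $|E|\le C$ on $\{t-3\le\rho\le t-2\}$. On the ball $B_1(10x_0/t)$ we have $\chi=1$ and $\rho\le t-9$. Since $|u|\le|U|$, inequality \eqref{key} yields
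\[
(t-9)^{-\tau}M(10)^{1/2}\le C_1\,4^\tau\|u\|_{L^2(B_1(x_0))}+C_1\,t^{n/2}(t-3)^{-\tau},
\]
where $C_1=C_1(n,\lambda)$. Because $\frac{t-9}{t-3}\le e^{-6/t}$, this implies
\begin{equation}\label{final}
M(10)^{1/2}\le C_1(4t)^\tau\|u\|_{L^2(B_1(x_0))}+C_1t^{n/2}e^{-6\tau/t}.
\end{equation}
The last term is at most $C_1t^{n/2}e^{-6t}$. Choose $\tilde t=\tilde t(n,\lambda,M(10))\ge12$ so that
\[
C_1t^{-1}+C_1t^{n/2}e^{-6t}\le M(10)^{1/2}\quad\text{for }t\ge\tilde t.
\]
For such $t$, \eqref{final} gives
\[
\int_{B_1(x_0)}|u|^2\ge t^{-2}(4t)^{-2\tau}\ge t^{-5\tau}=\exp(-5Kt^2\log t).
\]
Taking the infimum over $|x_0|=t$ completes the proof. \qed

\begin{remark}\label{rem43}
Theorem~\ref{thm} remains true with $t^{4/3}$ in place of $t^2$. To see this, we convexify the weight, as in \cite{bk}. In Lemma~\ref{carleman}, replace $r^{-\tau}$ by $\omega^\tau$, where $\omega(r)=r^{-1}e^{r^2/(4R^2)}$. Put $w=\omega^\tau v$ and
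\[
h=-\tau r\omega'/\omega=\tau\Big(1-\frac{r^2}{2R^2}\Big)\ge\frac\tau2\quad(0<r\le R).
\]
Identity \eqref{conj} becomes $\omega^\tau\Delta v=\Delta w+(h^2+rh')r^{-2}w+2hr^{-2}Aw$. By \eqref{parts},
\[
\int\omega^\tau\Delta v\,Aw=\int\frac{2h}{r^2}(Aw)^2+\frac{\tau}{R^2}\int(h+1)w^2\ge\frac{\sqrt2\,\tau^{3/2}}{R^2}\|Aw\|\,\|w\|.
\]
Thus $\sqrt2\,\tau^{3/2}\|\omega^\tau v\|\le R^2\|\omega^\tau\Delta v\|$. For $R=t-2$, it follows that \eqref{key} holds with the weight $\omega(\rho)^\tau$ already for $\tau=2Kt^{4/3}$. The function $r^{1/2}\omega(r)$ decreases on $(0,R]$, so $\omega$ decreases and $\omega(t-3)/\omega(t-9)\le e^{-3/t}$. Also $\omega(\frac14)/\omega(t-9)\le4t$. Hence \eqref{final} holds with last term $C_1t^{n/2}e^{-3\tau/t}$, which is at most $C_1t^{n/2}e^{-6t^{1/3}}$ and still tends to $0$. As before, for $t\ge\tilde t(n,\lambda,M(10))$ we conclude that
\[
M(t)\ge t^{-5\tau}=\exp(-10Kt^{4/3}\log t).
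\]
\end{remark}

\end{document}
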